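\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title*{The Accuracy of Antisymmetrized Wave Packet Molecular Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Wave packet molecular dynamics (WPMD) usually gives each electron a single isotropic Gaussian. For the six lightest atoms, the fully antisymmetrized form of this ansatz has been found numerically to miss the ground state energy by about $0.15Z^2$ a.u. Here, the error is proved to be at most $CZ^2$ per ion for every nuclear charge $Z$, any number of ions, and any arrangement that keeps the ions a distance of order $Z^{-1/3}$ apart. One Gaussian per electron is therefore exact to leading order for heavy elements. This is shown to fail if only the kinetic energy is antisymmetrized.}

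\section{Introduction}
\label{sec:1}

Warm dense matter is often made from elements much heavier than hydrogen. Its electrons are degenerate, and many of them remain bound. A simulation that follows these electrons needs a wave function that is cheap to propagate and still fills phase space as the Pauli principle requires. Wave packet molecular dynamics (WPMD) \cite{Klakow,FS} uses one Gaussian per electron, a form that goes back to the floating spherical Gaussians of Frost \cite{Frost}.

Grabowski \cite{Grabowski} reviewed the method and tested it on the atoms from hydrogen to carbon. With full antisymmetrization he found an energy error of roughly $0.15Z^2$ a.u. The energy of a heavy atom grows as $Z^{7/3}$, so the continuation of this law would make the ansatz asymptotically exact. Six elements, however, cannot distinguish it from the loss of a fixed fraction of the energy. Other work has introduced empirical Pauli potentials \cite{eFF}, several Gaussians per electron \cite{MV,AW}, anisotropic packets \cite{Svensson}, and models of partial ionization and width statistics \cite{Plummer1,Plummer2}. These variants have been assessed numerically. To my knowledge, it has not been shown that one Gaussian per electron gives even the leading term of the energy.

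Much more is known about the exact energy. Lieb and Simon \cite{LS} proved that Thomas-Fermi (TF) theory gives its leading term. The Scott correction, of order $Z^2$, has been established for atoms \cite{SW,Hughes}, molecules \cite{IS,SS}, and bulk matter \cite{Balodis}. Several proofs use coherent states \cite{Lieb,SS}, but they do not bound the WPMD energy. Their trial density matrices are integrals over infinitely many packets, and the associated Slater determinants are built from eigenfunctions of those matrices.

Here, the $Z^2$ law is proved as an upper bound for all $Z$, with a constant per ion that does not depend on the size of the system. The packets are drawn at random from a determinantal distribution, with widths set by the distance to the nearest ion. The result and the necessary tools are given in Sec.~\ref{sec:2}. The distribution is constructed and analyzed in Sec.~\ref{sec:3}, where two cheaper treatments of antisymmetry are also examined. Open questions are discussed in Sec.~\ref{sec:4}.

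\section{Theoretical Basis}
\label{sec:2}

\subsection{Variational Energy}

Atomic units are used. Fix $0<\kappa\le1$ and let $Z\ge1$. Consider $M$ nuclei whose integer charges $Z_k$ and positions $R_k$ satisfy
\begin{equation}
\kappa Z\le Z_k\le Z,\qquad |R_k-R_l|\ge 2a\quad(k\ne l),\qquad a=\kappa Z^{-1/3}.\label{Geometry}
\end{equation}
The Hamiltonian of the spin-$1/2$ electrons is
\begin{equation}
\hat H=\sum_i\left(-\tfrac12\Delta_i-V(x_i)\right)+\sum_{i<j}\frac1{|x_i-x_j|}+U,\qquad V(x)=\sum_k\frac{Z_k}{|x-R_k|},
\end{equation}
where $U$ is the nuclear repulsion. Let $E_0$ be the ground state energy with $N=\sum_kZ_k$ electrons. Let $E_G$ be the infimum of $\langle\hat H\rangle$ over normalized Slater determinants of $N$ packets
\begin{equation}
\varphi(x)\propto\exp\left[-\left(\frac3{4\sigma^2}-\frac{ip_\sigma}{2\sigma}\right)|x-q|^2+ip\cdot(x-q)\right],
\end{equation}
each with its own parameters and spin. A packet is called real if $p=p_\sigma=0$. The neutral TF energy and density are $E_\TF$ and $\rho_\TF$, and $D(\rho)=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$.

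\begin{theorem}\label{Main}
There is a constant $C$, depending only on $\kappa$, such that
\begin{equation}
E_\TF-CMZ^2\le E_0\le E_G\le E_\TF+CMZ^2
\end{equation}
for every system satisfying (\ref{Geometry}). Real packets suffice for the upper bound. Moreover, the density $\rho$ of any $N$-electron state with $\langle\hat H\rangle\le E_G+MZ^2$ obeys $D(\rho-\rho_\TF)\le CMZ^2$.
\end{theorem}

The new part is the upper bound on $E_G$. For an atom, it implies that the relative error of WPMD is $O(Z^{-1/3})$. In what follows, $c$ and $C$ denote positive constants that depend only on $\kappa$.

\subsection{Thomas-Fermi Theory}

Let $P(e)=(2e)^{5/2}/30\pi^2$ for $e\ge0$, and let $\Phi=V-\rho_\TF*|x|^{-1}$. Then \cite{LS,Lieb}
\[
\rho_\TF=2P'(\Phi),\qquad\int\rho_\TF=N,\qquad E_\TF=-2\int P(\Phi)-D(\rho_\TF)+U.
\]
Completing the square gives, for any density $\rho$,
\begin{equation}
-\int V\rho+D(\rho)+U=E_\TF+2\int P(\Phi)-\int\Phi\rho+D(\rho-\rho_\TF).\label{Square}
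\end{equation}

Let $d=d(x)$ be the distance to the nearest nucleus, and let $\Omega_k$ be the Voronoi cell of $R_k$. The local Fermi energy and the local quantum number are measured by
\[
u(r)=\min(Z/r,r^{-4}),\qquad n(r)=r\sqrt{u(r)}=\min(\sqrt{Zr},1/r)\le Z^{1/3}.
\]
The function $W=\Phi$ satisfies
\begin{equation}
W\ge c\,u(d),\qquad|\partial^\beta W|\le Cu(d)\,d^{-|\beta|}\quad(|\beta|\le3).\label{Bounds}
\end{equation}
To see that this is uniform in $M$, recall that $\max_k\Phi_k\le\Phi\le\sum_k\Phi_k$, where the potential $\Phi_k$ of the isolated atom is comparable to $u(|x-R_k|)$ \cite{Lieb}. This gives the lower bound. It also gives the upper bound on $\Phi$ for $d\le a$, where the other nuclei contribute at most $Ca^{-4}$. On the ball of radius $d$ about $x$, the equation $\Delta\Phi=8\pi P'(\Phi)$ has the supersolution $Cd^4(d^2-|y-x|^2)^{-4}$. Hence $\Phi\le Cd^{-4}$, which covers $d\ge a$. Since $d^2\sqrt{u(d)}\le1$, interior elliptic estimates give the derivatives.

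Integrating over each Voronoi cell separately shows that
\begin{equation}
\int u(d)^{5/2}\le CMZ^{7/3},\qquad\int_{d\ge1/2Z}u(d)^{5/2}n(d)^{-6/5}\le CMZ^2.\label{Integrals}
\end{equation}
The following lower bound is obtained as in Ref.~\cite{SS}. It is included because it is needed for an arbitrary number of electrons.

\begin{lemma}\label{Lower}
Every state of $N'\ge0$ electrons with density $\rho$ satisfies
\[
\langle\hat H\rangle\ge E_\TF+D(\rho-\rho_\TF)-CMZ^2-CZ^{1/3}N'.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kinetic energy and $\delta=Z^{-1/3}/2$. The electron repulsion is at least $D(\rho)-C\int\rho^{4/3}$ \cite{LO}, and $\mathcal K\ge c\int\rho^{5/3}$ \cite{LT}. The repulsion is therefore at least $D(\rho)-\delta\mathcal K-CN'/\delta$. Put $W=\Phi/(1-\delta)$. By (\ref{Square}) and (\ref{Integrals}), it suffices to show that the negative eigenvalues of $-\frac12\Delta-W$ sum to at least $-\int P(W)-CMZ^2$.

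We use the local semiclassical theorem of Solovej and Spitzer \cite{SS}. Let $\phi$ be supported in a ball of radius $r$, with $|\partial^\beta\phi|\le Cr^{-|\beta|}$ for $|\beta|\le7$. Let $W\ge0$ obey $|\partial^\beta W|\le Cur^{-|\beta|}$ on that ball for $|\beta|\le3$. Then the negative eigenvalues of $\phi(-\frac12\Delta-W)\phi$ sum to $-\int\phi^2P(W)+O(r^3u^{5/2}(r\sqrt u)^{-6/5})$.

Choose a partition $\phi_0^2+\sum_{i\ge1}\phi_i^2=1$ in which $\phi_0$ vanishes for $1/Z\le d\le1$. The other functions live on boundedly overlapping balls, centered in that region, of radius $d/4$. The localization formula adds at most $Cd^{-2}$ to $W$, and only where $1/2Z\le d\le2$. On the balls, this changes $P(W)$ by $O(u^{5/2}n^{-2})$, so their total error is bounded by (\ref{Integrals}). By the Lieb-Thirring inequality, the term with $\phi_0$ is at least $-C\int_{\operatorname{supp}\phi_0}u(d)^{5/2}\ge-CMZ^2$. \qed
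\end{proof}

\subsection{Random Determinants}

The energy of a given determinant of packets involves the inverse of its overlap matrix, which is hard to control. This inverse disappears on averaging if each determinant is weighted by its squared norm. The weighting is that of Macchi's determinantal processes \cite{Macchi}. Derezi\'nski, Khanna, and Mahoney \cite{DKM} used it in a similar way to select columns of a matrix, and related wave packet decompositions of ideal gases appear in Ref.~\cite{Chenu}.

\begin{lemma}\label{Random}
Let $\mu$ be a finite positive measure on normalized real packets with bounded centers and finitely many widths. Define
\[
T=\int|\varphi\rangle\langle\varphi|\,d\mu(\varphi),\qquad\gamma=\frac T{1+T},\qquad\rho_\gamma(x)=\gamma(x,x),
\]
and suppose that $2\Tr\gamma=N$. Then, even with real packets only,
\begin{equation}
E_G\le E_\TF+CMZ^2+40\left[\Tr(-\tfrac12\Delta-\Phi)\gamma+\int P(\Phi)\right]+20D(2\rho_\gamma-\rho_\TF).\label{Reduction}
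\end{equation}
\end{lemma}

\begin{proof}
Give each packet both spin orientations, and call the resulting measure and operator $\tilde\mu$ and $\tilde T$. The restriction of $\tilde T^{\otimes j}$ to antisymmetric states is
\[
\tilde T^{\wedge j}=\frac1{j!}\int|\varphi_1\wedge\dots\wedge\varphi_j\rangle\langle\varphi_1\wedge\dots\wedge\varphi_j|\,d\tilde\mu^{\otimes j}.
\]
The Fock space state $\det(1+\tilde T)^{-1}\bigoplus_j\tilde T^{\wedge j}$ is thus a mixture of normalized determinants of packets, with a random electron number $N'$. In the eigenbasis of $\tilde T$, the same state has independent occupations, with probabilities given by the eigenvalues of $\gamma$. So $N'$ has mean $N$. The mean energy is $2\Tr(-\frac12\Delta-V)\gamma+D(2\rho_\gamma)+U$ minus a nonnegative exchange term.

Next we show that $N'\le N$ with probability at least $1/20$. Let $X=N'-N$ have variance $v$. If $v\le1/2$, Chebyshev's inequality suffices, because $X$ is an integer. Otherwise, independence gives $\mathbb EX^4\le3v^2+v\le5v^2$, and H\"older's inequality gives $(\mathbb E|X|)^2\ge v/5$. Hence $v/20\le(\mathbb EX_-)^2\le v\Pr(X<0)$.

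By Lemma~\ref{Lower}, the random variable $Y=\langle\hat H\rangle-E_\TF+CMZ^2+CZ^{1/3}N'$ is nonnegative. Some determinant with $N'\le N$ therefore has $Y\le20\,\mathbb EY$, and $\mathbb EY$ is bounded using (\ref{Square}). The missing $N-N'$ electrons are added as very wide real packets, far from the system and from each other, at arbitrarily small cost. \qed
\end{proof}

\subsection{Local Linear Approximation}

The operator $\gamma$ will be compared locally with the Fermi sea of a linear potential, the Airy gas of Kohn and Mattsson \cite{KM}. Let $L(y)=L(0)+F\cdot y$ with $F\ne0$, and let $\alpha=(2|F|)^{1/3}$. The functions
\[
\psi_{E,\xi}(y)=\frac{\sqrt{2/\alpha}}{2\pi}\,e^{i\xi\cdot y}\Ai\left(\frac{\xi^2-2E-2L(y)}{\alpha^2}\right),\qquad E\in\mathbb R,\quad\xi\perp F,
\]
solve $(-\frac12\Delta-L)\psi=E\psi$ and resolve the identity with measure $dE\,d^2\xi$.

Let $I_1,I_2,I_3$ be the successive integrals of $\Ai^2$ from $z$ to $\infty$. Differentiation verifies that
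\[
I_1=\Ai'^2-z\Ai^2,\qquad I_2=-\tfrac23zI_1-\tfrac13\Ai\Ai',\qquad I_3=-\tfrac25zI_2+\tfrac1{10}\Ai^2.
\]
The local density of states is $\int|\psi_{E,\xi}(y)|^2d^2\xi=\nu(E+L(y))$, where $\nu(e)=\frac\alpha{2\pi}I_1(-2e/\alpha^2)$. Define $P_A(e)=\int_{-\infty}^e(e-e')\nu(e')\,de'$. The asymptotic expansions of $\Ai$ and $\Ai'$ \cite[Sec.~9.7]{DLMF} give, for any $u\ge\alpha^2$,
\begin{gather}
\nu(e)\le C(u+|e|)^{1/2},\qquad\nu(e)\le C\sqrt u\,\exp(e/u),\label{DOS}\\
P_A(e)/P(e),\ P_A'(e)/P'(e)=1+O(\alpha^6/e^3)\qquad(e\ge\alpha^2).\label{AiryGas}
\end{gather}
In (\ref{AiryGas}), the leading oscillations of the two terms of $I_2$ cancel.

The heat flow of a windowed Airy function is explicit in both directions of time. Let $g(y)=e^{-y^2/2\ell^2}$, $|\tau|<\ell^2$, and $m=\ell^2/(\ell^2+\tau)$. Substitution shows that
\begin{equation}
v_\tau(y)=m^{3/2}\exp\left[-\frac{my^2}{2\ell^2}-m\tau\big(E+L(my)\big)+\frac{m^3\tau^3F^2}3\right]\psi\left(my-\frac{m^2\tau^2F}2\right)\label{Heat}
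\end{equation}
solves $\partial_\tau v=\frac12\Delta v$ with $v_0=g\psi$. These are Schwartz functions, so for $\tau>0$ we have $e^{\tau\Delta/2}g\psi=v_\tau$ and $e^{\tau\Delta/2}v_{-\tau}=g\psi$. For functions that depend on $\xi$, we write $\|f\|_*^2=\int\|f\|^2d^2\xi$.

\section{Application}
\label{sec:3}

\subsection{Choice of Widths}

Suppose for now that $Z$ exceeds a large constant $Z_0(\kappa)$, and let $W$ be any potential obeying (\ref{Bounds}). Define
\[
r_*=Z^{-5/18},\qquad t(r)=n(r)^{3/5}/u(r),
\]
and let $s$ run over the radii $r_*,r_*/2,r_*/4,\dots$ that are at least $1/Z$. Note that $t(2r)\ge2t(r)$ and $t(s)\ge Z^{-2}$. The trial operator is
\begin{equation}
T=\sum_sT_s,\qquad T_s=e^{t(s)\Delta/2}\,\one_{A_s}e^{2t(s)W}\,e^{t(s)\Delta/2},\qquad A_s=\{s/4\le d\le2s\}.\label{Trial}
\end{equation}
Each $T_s$ is a positive mixture of real packets with centers in $A_s$ and $\sigma^2=3t(s)/2$. It is also a Trotter approximation to the Boltzmann operator of $h=-\frac12\Delta-W$ at the artificial temperature $1/2t(s)$. This temperature is chosen to cost a fraction of order $n^{-6/5}$ of the local energy. A fraction $n^{-1}$, the accuracy of ordinary coherent states, would add a factor $\ln Z$ to the second bound in (\ref{Integrals}).

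Let $\gamma=T/(1+T)$ and $e_\gamma(x)=(h\gamma)(x,x)$. Let $K$ be a large constant, to be fixed below. Very near to and very far from the nuclei, rough bounds are enough:
\begin{equation}
\rho_\gamma\le Cu(d)^{3/2},\qquad|e_\gamma|\le Cu(d)^{5/2}\qquad\text{if }d\le2K/Z\text{ or }d\ge8r_*.\label{Rough}
\end{equation}
By the Cauchy-Schwarz inequality, these follow from $(\Delta^j\gamma\Delta^j)(x,x)\le Cu(d)^{3/2+2j}$ for $j=0,1$, which we now check.

Since $W\le CZ^2$ on every $A_s$, we have $T\le\sum_s\exp[t(s)(CZ^2-\hat p^2)]$, where $\hat p^2=-\Delta$. The function $z/(1+z)$ is operator monotone, so $\gamma\le C\exp(-\hat p^2/2Z^2)$. The diagonal kernels are then at most $CZ^{3+4j}$, which settles the near region.

In the far region, use $\gamma\le T$. Every center is at least $d/2$ away, every weight is at most $\exp(CZ^{1/5})$, and $Z^{-2}\le t(s)\le r_*^2Z^{-7/18}$. The diagonal kernels are therefore at most $Z^C\exp(CZ^{1/5}-cZ^{7/18}d^2/r_*^2)\le Cd^{-6-8j}$.

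\subsection{Occupation Numbers}

Fix a point $q$ with $r=d(q)$ in $[K/Z,16r_*]$. Write $u,n,t$ for the values at $r$, and put
\[
y=x-q,\qquad\ell=rn^{-2/5},\qquad B=\{|y|\le r/2\}.
\]
We choose $K$ and $Z_0$ so that $n$ is as large as needed. Take $L(0)=W(q)$ and $F=\nabla W(q)$. If this gradient vanishes, take any $F$ with $0<|F|\le u\ell/r^2$. Then
\begin{equation}
u\ell^2=n^{6/5},\qquad F^2\le\frac{Cu^3}{n^2},\qquad|W-L|\le Cun^{-4/5}\left(1+\frac{y^2}{\ell^2}\right)\ \text{on }B.\label{Scales}
\end{equation}
In particular, $\alpha^2\le Cun^{-2/3}\le u$. Considering $r\le Z^{-1/3}$ and $r>Z^{-1/3}$ separately also gives
\begin{equation}
Z^2\le Cn^4u,\qquad n(s)\le Cn^{6/5}\quad\text{for }s\le Cr.\label{Scales2}
\end{equation}

The next lemma is the main estimate. It shows that $\gamma$ has a sharp Fermi surface, even though (\ref{Trial}) mixes many widths with exponentially large weights.

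\begin{lemma}\label{Occupation}
Let $\epsilon=n^{-3/5}$ if $r\le r_*$ and $\epsilon=1$ otherwise. With $\Lambda=\ell^{3/2}(u+|E|)^{1/4}$,
\[
\|(\gamma-\one_{E<0})g\psi\|_*\le C\Lambda\,\omega(E),\qquad\omega(E)=e^{-c|E|/\epsilon u}+e^{-cn^{3/4}-c|E|/Z^2}.
\]
\end{lemma}

\begin{proof}
We first derive three bounds from (\ref{Heat}). For $|\tau|\le\tau_*:=n^{3/4}/u$, Eq.~(\ref{Scales}) gives $|1-m|\le2|\tau|/\ell^2\le2n^{-9/20}$ and $\tau^2F^2\le Cu$. By (\ref{DOS}), the squared modulus of the last factor in (\ref{Heat}) has $\xi$ integral at most $C(u+|E|)^{1/2}(1+|y|/\ell)$.

Suppose that $|\tau|\le Ct$. Then $|\tau|^3F^2$ and $|\tau|u|1-m|$ are bounded, so on $B$
\[
|\tau W-m\tau L(my)|\le C+Cn^{-1/5}y^2/\ell^2.
\]
Outside $B$, the quantity $|\tau L(my)|\le Cn^{3/5}|y|/r$ is negligible against $y^2/\ell^2=n^{4/5}y^2/r^2$. Integrating the Gaussian factor gives
\begin{equation}
\|\one_Be^{\tau W}v_\tau\|_*\le C\Lambda e^{-m\tau E},\qquad\|\one_{B^c}v_\tau\|_*\le C\Lambda e^{-m\tau E-cn^{4/5}}.\label{InOut}
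\end{equation}
For $\tau=\tau_*$, we have $\tau^3F^2\le Cn^{1/4}$ and $\tau|F||y|\le y^2/8\ell^2+Cn^{7/10}$, while $\tau W(q)\ge cn^{3/4}$. Hence
\begin{equation}
\|v_{\tau_*}\|_*\le C\Lambda e^{-\tau_*(E+W(q))/2}\qquad(E>0).\label{Long}
\end{equation}

\emph{Negative energies.} If $r>r_*$, use $\|1-\gamma\|\le1$ and the second bound in (\ref{DOS}). Otherwise, choose $s$ with $r\le s<2r$. Then $B\subset A_s$, and $\tau=t(s)$ is comparable to $t=1/\epsilon u$. With $G=e^{\tau\Delta/2}\one_Be^{\tau W}$,
\[
g\psi=G\big(\one_Be^{-\tau W}v_{-\tau}\big)+e^{\tau\Delta/2}\one_{B^c}v_{-\tau}.
\]
Since $GG^*\le T$ and $1-\gamma=(1+T)^{-1}$, we have $\|(1-\gamma)G\|\le1$. The claim follows from (\ref{InOut}) at $-\tau$.

\emph{Positive energies.} The slow components of $g\psi$ overlap the wide packets and must be removed first. Let $\Pi$ project onto $\hat p^2\le W(q)/2$. By (\ref{Long}),
\begin{equation}
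\|\Pi g\psi\|_*\le e^{\tau_*W(q)/4}\|v_{\tau_*}\|_*\le C\Lambda e^{-cn^{3/4}-\tau_*E/2}.\label{Slow}
\end{equation}
Because $\gamma\le1$ and $\gamma^2\le T$,
\[
\|\gamma g\psi\|_*\le\|\Pi g\psi\|_*+\sum_sJ_s,\qquad J_s=\big\|\one_{A_s}e^{t(s)W}e^{t(s)\Delta/2}(1-\Pi)g\psi\big\|_*.
\]
By (\ref{Bounds}), there is $C_1\ge2$, independent of $K$, such that $W\le W(q)/16$ on $A_s$ whenever $s\ge C_1r$. For these radii $t(s)\ge2t$, and so $J_s\le e^{-t(s)W(q)/16}\|v_t\|_*$. As $t(s)$ grows at least geometrically, (\ref{InOut}) bounds their sum by $C\Lambda e^{-tE/2}$.

There are $O(\ln n)$ radii $s<C_1r$. By (\ref{Scales2}), they have $t(s)W\le Cn^{18/25}$ on $A_s$. Hence
\[
J_s\le\|\one_{A_s\cap B}e^{t(s)W}v_{t(s)}\|_*+e^{Cn^{18/25}}\left(\|\one_{B^c}v_{t(s)}\|_*+\|\Pi g\psi\|_*\right).
\]
The first term occurs only for the boundedly many $s\ge r/4$, and (\ref{InOut}) bounds it by $C\Lambda e^{-ctE}$. For the rest, use (\ref{InOut}) and (\ref{Slow}). Since $18/25<3/4$ and $t(s),\tau_*\ge Z^{-2}$, these terms sum to at most $C\Lambda e^{-cn^{3/4}-cE/Z^2}$. \qed
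\end{proof}

\subsection{Energy and Density}

Define $Q(r)=n(r)^{12/5}$ for $r\le r_*/4$ and $Q(r)=n(r)^3$ otherwise. This will bound the misplaced charge at distance $r$ from an ion. Summed over any dyadic sequence of radii,
\begin{equation}
\sum_rQ(r)\le C(Z^{4/5}+r_*^{-3})\le CZ^{5/6}.\label{Charge}
\end{equation}

\begin{lemma}\label{Local}
The operator (\ref{Trial}) gives $\Tr h\gamma\le-\int P(W)+CMZ^2$. In addition, for every $r>0$ and every ball $\mathcal B$ of radius $r$,
\begin{equation}
\|\rho_\gamma-P'(W)\|_{L^2(\mathcal B\cap\{r\le d\le2r\})}\le Cr^{-3/2}Q(r).\label{Density}
\end{equation}
\end{lemma}

\begin{proof}
The length $\ell$ varies slowly with $q$. We can therefore choose smooth functions $\theta\ge0$, supported in boundedly overlapping balls $\{|x-q|\le\ell\}$ with $q$ as above, such that $|\partial^\beta\theta|\le C\ell^{-|\beta|}$ for $|\beta|\le2$. Their sum is at most one, and equals one for $2K/Z\le d\le8r_*$. Fix one of them and write $\theta=\chi g$, so that $\chi$ obeys the same bounds.

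Expanding $\gamma$ in its eigenfunctions and using Parseval's identity gives
\begin{equation}
\int\theta e_\gamma=\iint\langle h\chi\psi,\gamma g\psi\rangle\,d^2\xi\,dE.\label{Parseval}
\end{equation}
The expansion converges absolutely because $\Tr(1-\Delta)T(1-\Delta)<\infty$. Now
\begin{equation}
h\chi\psi=(E+L-W)\chi\psi-\nabla\chi\cdot\nabla\psi-\tfrac12(\Delta\chi)\psi.\label{Quasimode}
\end{equation}
Integrating the eigenvalue equation by parts against a cutoff gives
\[
\int_{|y|\le\ell}|\nabla\psi|^2\le C(u+|E|)\int_{|y|\le2\ell}|\psi|^2.
\]
With (\ref{DOS}) and (\ref{Scales}), it follows that $\|h\chi\psi\|_*\le C\Lambda(|E|+\epsilon u)$. By Lemma~\ref{Occupation}, replacing $\gamma$ with $\one_{E<0}$ in (\ref{Parseval}) makes an error of at most
\[
C\int\Lambda^2(|E|+\epsilon u)\,\omega(E)\,dE\le C\ell^3u^{5/2}\epsilon^2.
\]
Here, the second term of $\omega$ is controlled by $Z^2\le Cn^4u$.

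The left side of (\ref{Parseval}) is real. By (\ref{Quasimode}), the real part of the right side after the replacement is
\[
-\int\theta\left[P_A(L)+(W-L)P_A'(L)\right]+\frac12\int\nabla g\cdot\nabla\chi\,P_A'(L).
\]
In units of $\ell^3u^{5/2}$, the last integral is $O(n^{-6/5})$. Replacing $P_A$ with $P$ costs $O(n^{-2})$ by (\ref{AiryGas}). Replacing the bracket with $P(W)$ then costs $O(n^{-8/5})$ by Taylor's theorem. Thus
\[
\left|\int\theta\,[e_\gamma+P(W)]\right|\le C\ell^3u^{5/2}\epsilon^2.
\]
By (\ref{Integrals}), the balls with $d(q)\le r_*$ contribute at most $CMZ^2$ in total. The other balls and the regions in (\ref{Rough}) contribute at most $CM(Z^2+r_*^{-7})$. Since $r_*^{-7}=Z^{35/18}$, the energy bound follows.

For the density, let $\zeta$ be bounded and real. Then $\int\theta\zeta\rho_\gamma=\iint\langle\zeta\chi\psi,\gamma g\psi\rangle\,d^2\xi\,dE$, and $\|\zeta\chi\psi\|_*\le C(u+|E|)^{1/4}\|\zeta\|_2$. The same replacement gives $\int\theta\zeta P_A'(L)$, with error at most $C\ell^{3/2}u^{3/2}\epsilon\|\zeta\|_2$. By duality, (\ref{AiryGas}), and (\ref{Scales}),
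\[
\|\theta[\rho_\gamma-P'(W)]\|_2\le C\ell^{3/2}u^{3/2}\epsilon.
\]
Summing the squares over the relevant balls, and using (\ref{Rough}) elsewhere, gives (\ref{Density}). \qed
\end{proof}

\subsection{Neutrality}

A small excess charge on every ion could give a Coulomb energy that grows faster than $M$. The remaining freedom in $W$ is used to prevent this, which completes the argument.

\begin{proof}[of Theorem~\ref{Main}]
The lower bound is Lemma~\ref{Lower}, which also gives the statement on densities once the upper bound is known. For the upper bound, we need an operator $T$ with $2\Tr\gamma=N$ for which the last two terms of (\ref{Reduction}) are at most $CMZ^2$. Write $\delta\rho=2\rho_\gamma-\rho_\TF$, and suppose first that $Z\ge Z_0$.

\emph{Cell charges.} Let $0\le b\le1$ be smooth, supported in the unit ball, and equal to one on the ball of radius $1/2$. Take
\[
W=\Big[1+\sum_k\eta_k\,b\Big(\frac{x-R_k}a\Big)\Big]\Phi,\qquad|\eta_k|\le\eta=C_2Z^{-1/6}.
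\]
As long as $\eta\le1/2$, the bounds (\ref{Bounds}) hold with constants independent of $C_2$. By (\ref{Charge}) and (\ref{Density}), $\int_{\Omega_k}|\rho_\gamma-P'(W)|\le CZ^{5/6}$. On the other hand, $\int_{\Omega_k}[P'(W)-P'(\Phi)]$ has the sign of $\eta_k$ and modulus at least $c|\eta_k|Z$.

Choose $C_2$ large, and then enlarge $Z_0$ so that $\eta\le1/2$. The charge $\int_{\Omega_k}\delta\rho$ is continuous on the cube $[-\eta,\eta]^M$. It is positive on the face $\eta_k=\eta$ and negative on the opposite face. By the Poincar\'e-Miranda theorem, there is a point of the cube at which
\begin{equation}
\int_{\Omega_k}\delta\rho=0\qquad\text{for all }k.\label{Neutral}
\end{equation}
In particular, $2\Tr\gamma=N$.

\emph{One-body energy.} We have $\Tr(-\frac12\Delta-\Phi)\gamma=\Tr h\gamma+\int(W-\Phi)\rho_\gamma$. Taylor's theorem gives $P(\Phi)-P(W)+(W-\Phi)P'(W)\le C\eta^2u(d)^{5/2}$. By Lemma~\ref{Local},
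\[
\Tr(-\tfrac12\Delta-\Phi)\gamma+\int P(\Phi)\le CM\Big[Z^2+\eta^2Z^{7/3}+\eta\sum_{r<a}u(r)Q(r)\Big],
\]
where $r$ runs over the radii $2^ja$, $j\in\mathbb Z$. For $r<a$ we have $uQ=Z^2n^{2/5}$, so the last sum is $O(Z^{32/15})$. The right side is therefore at most $CMZ^2$.

\emph{Coulomb energy.} Recall that $D(\delta\rho)=2\pi\sup_f(\int f\delta\rho)^2/\|\nabla f\|_2^2$. Let $f_k$ be the mean of $f$ on the ball $B_k$ of radius $a$ about $R_k$. By (\ref{Neutral}), $f$ may be replaced with the function $\tilde f$ that equals $f-f_k$ on each $\Omega_k$.

On $B_k$, H\"older's inequality and (\ref{Density}) give
\[
\|\delta\rho\|_{L^{6/5}(B_k)}\le C\sum_{r<a}r^{-1/2}\left[Q(r)+\eta n(r)^3\right]\le CZ^{1/2}(Z^{7/15}+\eta Z^{2/3})\le CZ.
\]
The Sobolev-Poincar\'e inequality gives $\|\tilde f\|_{L^6(B_k)}\le C\|\nabla f\|_{L^2(B_k)}$. So these balls contribute at most $CZ\sqrt M\|\nabla f\|_2$ to $|\int\tilde f\delta\rho|$.

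For each $r\ge a$, cover $\{r\le d\le2r\}$ with at most $CM$ balls $\mathcal B$ of radius $r$ whose dilates $4\mathcal B$ have bounded overlap. If $\Omega_k$ meets $\mathcal B\cap\{d\le2r\}$, then $B_k\subset4\mathcal B$. By the Sobolev-Poincar\'e inequality, $f_k$ then differs from the mean of $f$ on $4\mathcal B$ by at most $Ca^{-1/2}\|\nabla f\|_{L^2(4\mathcal B)}$. Hence
\[
\|\tilde f\|_{L^2(\mathcal B\cap\{d\le2r\})}\le Cr^{3/2}a^{-1/2}\|\nabla f\|_{L^2(4\mathcal B)}.
\]
Here $W=\Phi$, so by (\ref{Density}) this shell contributes at most $Ca^{-1/2}Q(r)\sqrt M\|\nabla f\|_2$. Equation (\ref{Charge}) gives $a^{-1/2}\sum_rQ(r)\le CZ$. Altogether, $D(\delta\rho)\le CMZ^2$.

\emph{Light elements.} For $Z<Z_0$, bounds of the form $CM$ suffice. Take $T=e^{t\Delta/2}we^{t\Delta/2}$ with a small constant $t$, where $w=\sum_k\lambda_k\one_{\{|x-R_k|\le a/2\}}$ and $0\le\lambda_k\le1$. Then $T\le1$, so $T/2\le\gamma\le T$.

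If $\lambda_k=1$, then $\int_{\Omega_k}\rho_\gamma\ge ct^{-3/2}$. If $\lambda_k=0$, every point of $\Omega_k$ is at least $\max(a,d)/2$ from the support of $w$, and $\int_{\Omega_k}\rho_\gamma\to0$ uniformly as $t\to0$. Since $c\le\int_{\Omega_k}\rho_\TF\le C$, the Poincar\'e-Miranda theorem again gives (\ref{Neutral}) for a fixed small $t$. Furthermore, $\Tr(-\Delta\gamma)\le CM$ and $\rho_\gamma\le Ce^{-cd^2}\le Cu(d)^{3/2}$. The one-body term is therefore at most $CM$, and the Coulomb estimate applies with $Q=n^3$ and $\eta=0$. \qed
\end{proof}

\subsection{Partial Antisymmetrization}

Full antisymmetrization is expensive, and it is often dropped or applied only to the kinetic energy \cite{Grabowski}. Theorem~\ref{Main} does not survive if both Coulomb terms, electron-ion and electron-electron, are evaluated with the Hartree product.

\begin{proposition}
For a neutral atom, evaluate both Coulomb terms with the Hartree product, and let $\lambda=(2-2^{-1/2})/\sqrt\pi$. The variational energy is at most $-\lambda^2Z^3/3$ with the Hartree kinetic energy, and at most $-\lambda^2Z^{8/3}/9$ with the fully antisymmetrized kinetic energy.
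\end{proposition}

\begin{proof}
Put every electron in $\varphi\propto e^{-x^2/2w^2}$. The Coulomb energy is
\[
-\frac{2Z^2}{\sqrt\pi\,w}+\frac{Z(Z-1)}{\sqrt{2\pi}\,w}\le-\frac{\lambda Z^2}w,
\]
and the Hartree kinetic energy is $3Z/4w^2$. Minimizing over $w$ gives the first claim, which is the familiar scaling of a bosonic atom.

For the second, take the first $Z$ triples $\beta\in\{0,\dots,\lceil Z^{1/3}\rceil-1\}^3$ in lexicographic order. Center packets of equal spin at the points $\delta\beta$, and let $\delta\to0$. The Hartree Coulomb energy tends to the value above. The set of triples is closed under lowering an entry, so difference quotients show that the span of the packets tends in $H^1$ to the span of the $\partial^\beta\varphi$. This is the span of the oscillator states with quantum numbers $\beta$. Its kinetic energy is $\sum_\beta(|\beta|+3/2)/2w^2\le9Z^{4/3}/4w^2$. Minimizing over $w$ finishes the proof. \qed
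\end{proof}

Both approximations thus overbind a heavy atom by a factor that grows without bound, while the relative error of the full determinant tends to zero.

\section{Outlook}
\label{sec:4}

One isotropic Gaussian per electron is enough to reproduce the energy and density of heavy atoms and of bulk matter to leading order. The $Z^2$ law seen for the first six elements holds as an upper bound for all of them. The proof also supplies an explicit distribution of centers and widths, which may be useful for initializing simulations.

The constant in Theorem~\ref{Main} has not been evaluated, and no matching lower bound on $E_G-E_0$ has been proved. It remains open whether $(E_G-E_0)/Z^2$ has a positive limit for atoms. An error of order $Z^2$ is also much larger than a chemical bond, so richer wave packet forms are still of interest.

Finally, the result concerns ground states. It places no bound on the condition number of the overlap matrix and does not address the spreading of packets at high temperature. The natural next question is whether the time-dependent variational principle preserves this accuracy as the ions move.

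\end{document}
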